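# Pinning Shadows: Non-Rupert Polytopes of Every Combinatorial Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex body in $\mathbb R^d$ is *Rupert* if a congruent copy can slide through a straight tunnel drilled in it. We prove that for $d\ge10^9$ every convex $d$-polytope has a projective image that is not Rupert. In particular, an explicit simplex is not Rupert, so in these dimensions the least number of vertices of a non-Rupert polytope is exactly $d+1$. In $\mathbb R^3$, by contrast, every tetrahedron is Rupert.

## 1 Introduction

A *shadow* of a convex body in $\mathbb R^d$ is its orthogonal projection to a hyperplane. The body is *Rupert* if a congruent copy of one shadow lies in the interior of another. The cube is the classical example, and all Platonic solids share the property [9, 12]. The cube keeps it in higher dimensions [8].

**Theorem** (Huber–Shultz–Wetzel, 2018). *The $d$-cube is Rupert for every $d\ge3$.*

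Tonpho and Wichiramala [15] treated certain simplices and cross-polytopes. It was conjectured that every convex polyhedron in $\mathbb R^3$ is Rupert [4, 9], until a counterexample was found [14].

**Theorem** (Steininger–Yurkevich, 2025). *There is a convex polyhedron with $90$ vertices that is not Rupert.*

Its verification treats about 18 million regions by computer. This result raises the question of how simple a non-Rupert polytope can be. Zeng [16] gave computational evidence for an example with eight vertices and asked whether it is the simplest. No published result known to us rules out that all simplices, or all combinatorial cubes, are Rupert in every dimension. We answer the question in all large dimensions, for all combinatorial types at once.

**Theorem 1.** *Let $d\ge10^9$. Every convex $d$-polytope is projectively equivalent to a polytope that is not Rupert.*

**Theorem 2.** *Let $d\ge10^9$. The least number of vertices of a non-Rupert $d$-polytope is $d+1$, and so is the least number of facets. For centrally symmetric polytopes the least number of vertices is $2d$.*

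The examples are explicit, and they remain examples for projections along subspaces of any dimension up to $10^{-9}d$. Some restriction on $d$ is necessary, because every tetrahedron is Rupert (Theorem 5).

We borrow the notion of *stable pinnings* from Cheong, Goaoc and Holmsen [5]. They build a family of balls that immobilizes a line so robustly that the balls can afterwards be repositioned, provided they stay tangent to it. Linear independence of the contact conditions then gives a dimension count. Here the contacts are vertices, and the pinned object is a shadow. We construct a set of vertices that pins the shadows of *every* body that contains them and lies in a fixed container. Our proof rests on a bound on rank, loosely resembling their dimension count: a passage changes the Gram matrix of the vertices by rank at most four, whereas pushing all of them inward requires large rank. Stability then lets us substitute an arbitrary polytope.

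An account of earlier work on Rupert's problem is given in [13].

## 2 Existence of stably pinned shadows

Let $K$ be a compact convex set with relative interior $K^\circ$. Consider pairs $(\varphi,U)$, where $\varphi$ is an isometry of the affine hull of $K$ and $U$ is a $q$-dimensional linear subspace parallel to that hull. Such a pair is a *passage of order $q$* if
$$\varphi(K)\subset K^\circ+U .$$
Projection along $U$ maps $K^\circ$ onto the relative interior of the projection of $K$. Hence $K$ is Rupert exactly when it has a passage of order one.

A set $V\subset K$ *pins $K$ in order $q$* if no such pair satisfies $\varphi(V)\subset K^\circ+U$. In that case $K$ has no passage of order $q$.

**A Hadamard metric.** Let $M=4^m$, put $\mu=M^{-1/2}$, and let $X=\mathbb F_2^{2m}$ carry a nondegenerate alternating bilinear form $\omega$. Fix $N\ge M$ and identify $X$ with a subset of $\{1,\dots,N\}$. Define symmetric $N\times N$ matrices $H$ and $G$ by
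$$H_{xy}=\begin{cases}\mu(-1)^{\omega(x,y)}&\text{if }x,y\in X,\\0&\text{otherwise,}\end{cases}\qquad G=\mathrm{Id}+\tfrac12H .$$
Then $H_{xx}=\mu$ for $x\in X$, and $H^2$ is the coordinate projection onto $\mathbb R^X$. So the eigenvalues of $G$ lie in $[\frac12,\frac32]$.

We give $\mathbb R^N$ the Euclidean structure $\langle a,b\rangle=a^TGb$, and isometries and shadows refer to it. In estimates we use the *standard* coordinates: $|\cdot|$ is the usual length, $\|\cdot\|$ the operator norm and $\|\cdot\|_F$ the Frobenius norm. Orthogonal projections in Section 3 are also the standard ones.

The container is the convex set
$$Q=\{c\in\mathbb R^N:\ \|c\|_\infty+2\|c\|_1\le3\}.$$
It contains the points $\pm e_j$, and $\pm e_j$ is the only point of $Q$ at which the functional $c\mapsto\pm c_j$ attains its maximum.

**Theorem 3.** *Let $q\ge1$ and $2q+2\le10^{-7}M$. The set $V=\{e_x:x\in X\}$ pins, in order $q$, every compact convex set $K$ with $V\subset K\subset Q$.*

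**From passages to matrices.** A *displacement* is an $N\times M$ matrix $C$ whose columns $c_x$, $x\in X$, lie in $Q$ and differ from all the points $\pm e_j$. Its *defect* is the $M\times M$ matrix $\Delta$ with entries
$$\Delta_{xy}=\langle c_x,c_y\rangle-\langle e_x,e_y\rangle .$$

**Lemma 1.** *Let $V\subset K\subset Q$. If $V$ does not pin $K$ in order $q$, then some displacement has a defect of rank at most $2q+2$.*

*Proof.* Suppose that $\varphi(V)\subset K^\circ+U$, and choose $c_x\in K^\circ$ with $c_x-\varphi(e_x)\in U$. If $c_x=\pm e_j$, a linear functional would attain its unique maximum on $K$ at a relative interior point. This is impossible, so $C$ is a displacement.

Extend $\varphi$ to an isometry $p\mapsto gp+b$ of $\mathbb R^N$, and let $B$ have the columns $ge_x$. The columns of $R=C-B$ lie in $U+\mathbb Rb$, so $R$ has rank at most $q+1$. Finally,
$$\Delta=C^TGC-B^TGB=R^TGC+B^TGR .\qquad\square$$

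Theorem 3 is therefore a consequence of the bound proved in the next section.

## 3 The rank of a defect

**Theorem 4.** *Let $r$ be an integer with $1\le r\le10^{-7}M$. The defect of every displacement has rank greater than $r$.*

Throughout this section we assume that $C$ is a displacement with $\operatorname{rank}\Delta\le r$. Note that $\mu<1/3000$.

We first round each column to a signed basis vector and show that, on most columns, the rounding preserves all inner products exactly. We then show that the largest rounding errors contribute too many independent columns to $\Delta$. Comparing trace with Frobenius norm to bound a rank is a standard device; see, for instance, [1].

For $I\subset X$, a subscript $I$ selects the principal submatrix of $\Delta$, $G$ or $H$, and the columns of any other matrix. The bounds on the eigenvalues of $G$ give
$$\xi^T\Delta\xi=0\quad\Longrightarrow\quad\tfrac13|\xi|^2\le|C\xi|^2\le3|\xi|^2 .\tag{1}$$

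**Rounding.** Let $\sigma(x)$ be a coordinate at which $c_x$ has largest absolute value. Let $a_x=\pm e_{\sigma(x)}$ have the sign of that coordinate, with either sign if $c_x=0$. Put $s_x=1-\|c_x\|_\infty$.

Since $c_x\in Q$, the absolute values of the other coordinates sum to at most $\frac32s_x$. Since $c_x\ne\pm e_j$, we have $0<s_x\le1$. Thus we can write
$$c_x=a_x+s_xz_x,\qquad a_x^Tz_x=-1,\quad\|z_x\|_1\le\tfrac52,\quad|z_x|\le2,\quad|Gz_x|\le3 .\tag{2}$$
Let $A$ have the columns $a_x$ and let $Z$ have the columns $s_xz_x$, so that $C=A+Z$.

**Lemma 2.** *We have $\Delta_{xx}\le-s_x/3$ for all $x\in X$, and $\|Z\|_F^2\le18r$.*

*Proof.* We omit the index $x$ from $a,c,s$. First,
$$|c|^2\le(1-s)^2+(1-s)\tfrac32s\le1-\tfrac s2 .$$
Next, $\|c-a\|_1\le\frac52s$ and $\|c+a\|_1\le\frac52$, and the entries of $H$ are at most $\mu$ in absolute value. Therefore
$$\langle c,c\rangle-\langle a,a\rangle=|c|^2-1+\tfrac12(c-a)^TH(c+a)\le-\tfrac s2+\tfrac{25}8\mu s\le-\tfrac s3 .$$
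As $\langle a,a\rangle\le1+\mu/2=\langle e_x,e_x\rangle$, the first claim follows.

The matrix $\Delta+G_X$ is positive semidefinite, so all eigenvalues of $\Delta$ are at least $-\frac32$. At most $r$ of them are nonzero, so $\operatorname{tr}\Delta\ge-\frac32r$. Hence $\sum s_x\le\frac92r$, and $\|Z\|_F^2\le4\sum s_x^2\le18r$. $\square$

**Lemma 3.** *There is a set $I\subset X$ with $|I|\ge M-55r$ on which $\sigma$ is injective, such that $D=A_I^TGA_I-G_I$ satisfies $\|D\|_F^2\le305r$.*

*Proof.* Let $t=M-|\sigma(X)|=\dim\ker A$. The space $\ker A\cap\ker\Delta$ has dimension at least $t-r$. On it, (1) gives $|Z\xi|^2=|C\xi|^2\ge|\xi|^2/3$. Summing over an orthonormal basis yields $t-r\le3\|Z\|_F^2\le54r$. Choose $I$ by taking one element from each nonempty fibre of $\sigma$.

The columns of $A_I$ are orthonormal. So $D=\frac12(A_I^THA_I-H_I)$ and $\|D\|\le1$. We also have
$$D=\Delta_I-Z_I^TGC_I-A_I^TGZ_I .$$
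Let $\Pi$ be the orthogonal projection onto $\ker\Delta_I$. By (1), $\|C_I\Pi\|\le\sqrt3$, and hence
$$\|\Pi D\Pi\|_F^2\le\left(\tfrac32(\sqrt3+1)\right)^2\|Z\|_F^2\le303r .$$
The remaining parts of $D$ are $(\mathrm{Id}-\Pi)D$ and $\Pi D(\mathrm{Id}-\Pi)$. Each has rank at most $r$ and operator norm at most one. The three parts are orthogonal in the Frobenius inner product, so $\|D\|_F^2\le303r+2r$. $\square$

**Exact symmetry.** The next proof uses the self-correction idea of Blum, Luby and Rubinfeld [3].

**Lemma 4.** *There is a set $Y\subset I$ with $|Y|\ge0.99M$ and $\sigma(Y)\subset X$ such that $A_Y^TGA_Y=G_Y$.*

*Proof.* Write $a_x=(-1)^{\alpha(x)}e_{\sigma(x)}$ with $\alpha(x)\in\mathbb F_2$. Call $x,y\in I$ *compatible* if $D_{xy}=0$. This means that $\sigma(x),\sigma(y)\in X$ and
$$\alpha(x)+\alpha(y)+\omega(\sigma(x),\sigma(y))=\omega(x,y).\tag{3}$$
Every nonzero entry of $D$ has absolute value at least $\mu/2$. By Lemma 3, there are at most $1220rM$ incompatible ordered pairs.

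Let $Y$ consist of the elements of $I$ that are incompatible with at most $M/20$ elements. Then
$$|X\setminus Y|\le55r+24400r\le0.01M .$$
Every $x\in Y$ is compatible with at least $0.9M$ elements of $Y$. In particular, $\sigma(x)\in X$.

Suppose that $x_1,\dots,x_4\in Y$, not necessarily distinct, have sum zero. At least $0.6M$ elements $y\in Y$ are compatible with all four. Adding the four equations (3) gives, for each such $y$,
$$\sum_i\alpha(x_i)+\omega\Big(\sum_i\sigma(x_i),\sigma(y)\Big)=0 .$$
The points $\sigma(y)$ are distinct, and a nonzero affine function on $X$ has at most $M/2$ zeros. Therefore
$$\sum_i\alpha(x_i)=0\qquad\text{and}\qquad\sum_i\sigma(x_i)=0 .\tag{4}$$

Now take any $x,y\in Y$, and let $S$ be the set of elements of $Y$ compatible with $x$. Choose $y_1\in S$. Since $|S|>M/2$, the sets $S$ and $y+y_1+S$ intersect. Thus $y=y_1+y_2+y_3$ with all $y_i\in S$. Add the equations (3) for the three pairs $(x,y_i)$, and apply (4) to $y,y_1,y_2,y_3$. The result is (3) for the pair $(x,y)$. $\square$

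**The sizes of the errors.** On $Y$ the defect comes from the errors $s_xz_x$ alone. Only a few of them can have comparable size.

**Lemma 5.** *Every nonempty $L\subset Y$ satisfies $\sum_{x\in L}s_x^2\le324\,r\max_{x\in L}s_x^2$.*

*Proof.* By Lemma 4,
$$\Delta_L=A_L^TGZ_L+Z_L^TGA_L+Z_L^TGZ_L ,$$
and the last term is positive semidefinite. Let $\Pi$ be the orthogonal projection onto the range of $\Delta_L$, so that $\|\Pi\|_F\le\sqrt r$. Then
$$\operatorname{tr}\Delta_L=\operatorname{tr}(\Pi\Delta_L)\ge2\operatorname{tr}(\Pi A_L^TGZ_L)\ge-3\sqrt r\,\|Z_L\|_F\ge-6\sqrt r\Big(\sum_Ls_x^2\Big)^{1/2}.$$
Lemma 2 now gives $\sum_Ls_x\le18\sqrt r\,(\sum_Ls_x^2)^{1/2}$. Combine this with $\sum_Ls_x^2\le\max_Ls_x\cdot\sum_Ls_x$. $\square$

**Independence of the largest errors.** It remains to compare the vertices that move most with all the others.

*Proof of Theorem 4.* Put $k=10^5r\le0.01M$. Let $J$ consist of $k$ elements of $Y$ with the largest values $s_x$. Put $L=Y\setminus J$ and $s_*=\min_Js_j>0$. Define two matrices with rows indexed by $L$ and columns indexed by $J$:
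$$W_{lj}=a_l^TGz_j,\qquad E_{lj}=a_l^THa_j .$$
The vectors $a_x$, $x\in Y$, are orthonormal. Hence
$$\|W\|_F\le3\sqrt k,\qquad\|E\|\le1,\qquad\|E\|_F\le\sqrt k .$$
We estimate $\operatorname{tr}(E^TW)$ in two ways.

First, for $j\in J$,
$$(E^TW)_{jj}=\sum_{i\in\sigma(L)}(Ha_j)_i\,(Gz_j)_i .$$
The vector $Ha_j$ is supported on $X$, and $H^2a_j=a_j$. By (2), the same sum taken over all $i\in X$ equals
$$a_j^THGz_j=a_j^THz_j+\tfrac12a_j^Tz_j\le\tfrac52\mu-\tfrac12 .$$
The set $X\setminus\sigma(L)$ has at most $0.02M$ elements. For each of them, $|(Ha_j)_i|=\mu$ and $|(Gz_j)_i|\le|(z_j)_i|+\frac54\mu$. Their total contribution is thus at most $\frac52\mu+0.025$ in absolute value. It follows that $(E^TW)_{jj}\le-\frac13$, and so
$$|\operatorname{tr}(E^TW)|\ge k/3 .\tag{5}$$

Second, consider the vectors $\xi$ supported on $J$ with $\Delta\xi=0$. They form a subspace of codimension at most $r$ in $\mathbb R^J$. Let $\Theta$ be its image under the invertible map $\xi\mapsto\theta$ given by $\theta_j=s_j\xi_j$. For such $\xi$ and for $l\in L$, Lemma 4 gives
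$$0=(\Delta\xi)_l=\langle c_l,C\xi\rangle-\langle a_l,A\xi\rangle=(W\theta)_l+s_l\langle z_l,C\xi\rangle .$$
By (1), $|C\xi|\le\sqrt3\,|\theta|/s_*$. Together with (2), this yields
$$|(W\theta)_l|\le3\sqrt3\,\frac{s_l}{s_*}\,|\theta|\qquad\text{for all }\theta\in\Theta .$$
Let $\Pi$ be the orthogonal projection of $\mathbb R^J$ onto $\Theta$. Since $s_l\le s_*$ on $L$, Lemma 5 implies
$$\|W\Pi\|_F^2\le27\sum_{l\in L}\frac{s_l^2}{s_*^2}\le8748\,r\le94^2r .$$
Consequently
$$|\operatorname{tr}(E^TW)|\le\|E\|_F\|W\Pi\|_F+\|E^TW\|_F\|\mathrm{Id}-\Pi\|_F\le97\sqrt{kr}.$$
With (5), this gives $k\le291^2r<10^5r$, a contradiction. $\square$

## 4 Consequences

For $d\ge10^9$, let $M$ be the largest power of four not exceeding $d$. If $1\le q\le10^{-9}d$, then
$$2q+2\le4q<16\cdot10^{-9}M<10^{-7}M .$$
So Theorem 3 applies to all these orders.

**The fewest vertices.** The two smallest candidates already lie in $Q$.

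*Proof of Theorem 2.* For $N=d+1$, the $d$-simplex $\operatorname{conv}\{e_1,\dots,e_N\}$ contains $V$ and lies in $Q$. For $N=d$, the same holds for the cross-polytope $\operatorname{conv}\{\pm e_1,\dots,\pm e_N\}$. By Theorem 3, neither is Rupert in the metric $G$. The matching lower bounds hold for all $d$-polytopes and for all centrally symmetric $d$-polytopes, respectively. $\square$

The squared edge lengths of this simplex are $2$, $2+\mu/2$ or $2+2\mu$. Its edges therefore have equal length up to a factor of $1+d^{-1/2}$.

**Arbitrary polytopes.** It is classical that projective images of a polytope can approach a simplex; compare Benzécri [2]. We need a version that also controls the polytope near the vertices of the simplex.

**Lemma 6.** *Let $N=d+1$. Every convex $d$-polytope $P$ is projectively equivalent to a polytope $K$ in the hyperplane $\sum c_i=1$ of $\mathbb R^N$ with $\{e_1,\dots,e_N\}\subset K\subset Q$.*

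*Proof.* Consider the cone over $P$ in $\mathbb R^N$, with one generator on each extreme ray. Choose a flag of its faces $\{0\}=F_0\subset F_1\subset\dots\subset F_N$, where $\dim F_i=i$. We select generators $p_i\in F_i\setminus F_{i-1}$ inductively.

Suppose that $p_1,\dots,p_{i-1}$ have been chosen; they form a basis of the span of $F_{i-1}$. Take a linear functional on the span of $F_i$ that vanishes on $F_{i-1}$ and is positive on $F_i\setminus F_{i-1}$. Rescale the generators in $F_i\setminus F_{i-1}$ so that it takes the value one on them. Their differences then lie in the span of $p_1,\dots,p_{i-1}$. Order them by declaring $p\prec p'$ if the last nonzero coordinate of $p'-p$ in this basis is positive. Let $p_i$ be the least.

Every generator other than $p_1,\dots,p_N$ now has the form
$$p=p_i+\xi_jp_j+\sum_{l<j}\xi_lp_l\qquad\text{with }j<i\text{ and }\xi_j>0 .$$
Apply the linear isomorphism $p_l\mapsto t^le_l$. For large $t$, the image of each such $p$ has three properties:

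- its coordinate sum is positive;
- its $i$th coordinate is the largest in absolute value;
- its negative coordinates have total absolute value at most one fifth of its $j$th coordinate.

Rescale this image to a point $c$ with coordinate sum one, and let $\nu\le c_j/5$ be the total absolute value of the negative coordinates of $c$. Then $\|c\|_1=1+2\nu$ and $\|c\|_\infty=c_i\le1-c_j+\nu$. Hence
$$\|c\|_\infty+2\|c\|_1\le3-c_j+5\nu\le3 .$$
The generators $p_l$ become the points $e_l$. Since $Q$ is convex, the section of the transformed cone by the hyperplane $\sum c_i=1$ is the required polytope. $\square$

*Proof of Theorem 1.* Take $K$ from Lemma 6. By Theorem 3, it has no passage of any order $1\le q\le10^{-9}d$ in the metric $G$. Identifying its affine hull isometrically with $\mathbb R^d$ gives a projective image of $P$ with the same property. $\square$

**Dimension three.** Planar convex bodies are known to cover their own shadows [6, 11]. We need a strict form of this fact for triangles, which we prove directly.

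**Theorem 5.** *Every tetrahedron is Rupert.*

*Proof.* Let $F$ be a facet. Consider the unit vectors $u$ pointing from the opposite vertex to the relative interior of $F$, and let $a$ be the component of $u$ parallel to $F$. The shadow of the tetrahedron along $u$ equals that of $F$. It is congruent to $F$ compressed by the factor $\sqrt{1-|a|^2}$ in direction $a$.

These vectors $a$ form an open set. Choose one that is neither parallel nor orthogonal to any edge of $F$, take its direction as the first axis, and call the compressed triangle $T$. No edge of $T$ is parallel to a coordinate axis. By lengthening $a$ slightly, we see that $T$ compressed by a further factor $1-\varepsilon$ is also congruent to a shadow, for all small $\varepsilon>0$.

Let $T$ have area $\alpha$ and counterclockwise edge vectors $b_i=\ell_i(\cos\phi_i,\sin\phi_i)$, with midpoints $m_i$ and outer normals $n_i=\ell_i(\sin\phi_i,-\cos\phi_i)$. Since $\sum n_i=0$, a compact set $T'$ has a translate in the interior of $T$ exactly when $h(T')<h(T)$, where
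$$h(T')=\sum_i\max_{p\in T'}n_i\cdot p .$$
Put $t_i=\frac12\sin2\phi_i$, and label the edges so that $t_2$ is the median. Follow the compression by a rotation through the angle $-\varepsilon t_2$. The composite map is $\mathrm{Id}+\varepsilon S+O(\varepsilon^2)$, with
$$S=\begin{pmatrix}-1&t_2\\-t_2&0\end{pmatrix}.$$
The divergence theorem gives $\sum n_i\cdot Sm_i=\alpha\operatorname{tr}S=-\alpha$. So the right derivative of $h$ along this family, at $\varepsilon=0$, is
$$\sum_in_i\cdot Sm_i+\tfrac12\sum_i|n_i\cdot Sb_i|=-\alpha+\tfrac12\sum_{i=1,3}\ell_i^2|t_i-t_2| .$$

We have $t_i-t_2=\cos(\phi_i+\phi_2)\sin(\phi_i-\phi_2)$. Moreover $\ell_i\ell_2\sin(\phi_i-\phi_2)=\pm2\alpha$, with opposite signs for $i=1$ and $i=3$. As $t_2$ is the median, the two cosines have a nonnegative product. Using $b_1+b_2+b_3=0$, we obtain
$$\sum_{i=1,3}\ell_i^2|t_i-t_2|=\frac{2\alpha}{\ell_2}\,\big|\ell_1\cos(\phi_1+\phi_2)+\ell_3\cos(\phi_3+\phi_2)\big|=2\alpha|\cos2\phi_2|<2\alpha .$$
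The derivative is negative. For small $\varepsilon$, the compressed shadow therefore fits into the interior of $T$. $\square$

## 5 Final remarks

We have not optimized the constant $10^9$. Our argument does not determine the first dimension in which a non-Rupert simplex exists. In $\mathbb R^3$ it shows only that at least five vertices are needed, so Zeng's three-dimensional question remains open.

Every combinatorial type also has Rupert realizations. By John's theorem [10], each convex body has an affine image lying between the balls of radii $1$ and $d$ about the origin. Stretch the $i$th axis by $\lambda^i$, where $\lambda>d$. The shadow along the last axis then fits strictly inside the shadow along the first. Thus, in large dimensions, the face lattice never decides the Rupert property in either direction.

Theorem 1 gives non-Rupert projective images of the cube. Whether an affine image of the cube can fail to be Rupert is a question we leave open.

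## References

1. N. Alon. Perturbed identity matrices have high rank: proof and applications. *Combin. Probab. Comput.* 18 (2009).
2. J.-P. Benzécri. Sur les variétés localement affines et localement projectives. *Bull. Soc. Math. France* 88 (1960).
3. M. Blum, M. Luby and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. *J. Comput. System Sci.* 47 (1993).
4. Y. Chai, L. Yuan and T. Zamfirescu. Rupert property of Archimedean solids. *Amer. Math. Monthly* 125 (2018).
5. O. Cheong, X. Goaoc and A. Holmsen. Lower bounds for pinning lines by balls. arXiv:0906.2924, 2009.
6. H. E. Debrunner and P. Mani-Levitska. Can you cover your shadows? *Discrete Comput. Geom.* 1 (1986).
7. B. Grünbaum. *Convex Polytopes*. Second edition, Springer, 2003. (Terminology for polytopes and projective equivalence.)
8. G. Huber, K. P. Shultz and J. E. Wetzel. The $n$-cube is Rupert. *Amer. Math. Monthly* 125 (2018).
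9. R. P. Jerrard, J. E. Wetzel and L. Yuan. Platonic passages. *Math. Mag.* 90 (2017).
10. F. John. Extremum problems with inequalities as subsidiary conditions. In *Studies and Essays Presented to R. Courant*, 1948.
11. G. Kós and J. Törőcsik. Convex disks can cover their shadow. *Discrete Comput. Geom.* 5 (1990).
12. C. J. Scriba. Das Problem des Prinzen Ruprecht von der Pfalz. *Praxis der Mathematik* 10 (1968).
13. J. Steininger and S. Yurkevich. An algorithmic approach to Rupert's problem. *Math. Comp.* 92 (2023).
14. J. Steininger and S. Yurkevich. A convex polyhedron without Rupert's property. arXiv:2508.18475, 2025.
15. P. Tonpho and W. Wichiramala. Rupert property of some particular $n$-simplices and $n$-octahedrons. Preprint, 2022.
16. T. Zeng. A stellated tetrahedron that is probably not Rupert. arXiv:2604.26531, 2026.
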